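\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The dependence on $k$ in the number of $k$-flats spanned by a point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lund estimated the number of $k$-flats spanned by a real or complex point set, up to unspecified factors depending on $k$. We determine the best factor in the upper bound to within $2$. We show that the best factor in the lower bound is $k^{-2k}$, to within a factor exponential in $k$.

We also show that the constant in Lund's answer to a question of Purdy is at most $(Ck)^k$, and we prove the exponential lower bound that he conjectured for it.
\end{abstract}

\section{Introduction}

For a set $P$ of $n$ points in $\mathbb{R}^N$ or $\mathbb{C}^N$, write $f_k$ for the number of $k$-flats spanned by $P$. Following Lund \cite{Lund}, a set has \textit{essential dimension} at most $i$ if it can be covered by flats of positive dimension whose dimensions add up to at most $i$. Write $g_i$ for the size of a largest such subset of $P$, so that $g_0=0$.

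Answering a question of Purdy, Lund proved that $f_k>f_{k-1}$ whenever $n-g_k$ exceeds a constant $c_k$. He deduced this from the estimate
\begin{equation}\label{eq:lund}
f_k=\Theta_k\Big(\prod_{i=0}^k(n-g_i)\Big),
\end{equation}
which holds when $n-g_k$ is large in terms of $k$. This paper concerns the following question.

\begin{center}
How do the constants in these results depend on $k$?
\end{center}

No explicit upper bound on $c_k$ is given in \cite{Lund}. It is shown there that $c_2\ge4$, $c_3\ge 11$ and $c_k\ge k-O(1)$, even for arbitrarily large point sets. It is also conjectured, on the basis of a hypercube construction, that $c_k\ge 2^{k-1}$. We give an upper bound, and prove the conjectured lower bound by different constructions.

\begin{theorem}\label{th:purdy}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item If $k\ge1$ and $n-g_k\ge Ck^3$, then
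\[f_k\ge (Ck)^{-k}(n-g_k)f_{k-1}.\]
In particular, $f_k>f_{k-1}$ whenever $n-g_k>(Ck)^k$.
\item For each $k\ge4$, there are arbitrarily large real point sets with $f_k<f_{k-1}$ and $n-g_k>2^{k-1}$. There are also arbitrarily large complex point sets with $f_k<f_{k-1}$ and $n-g_k>k(2^{k-1}-1)$.
\end{enumerate}
\end{theorem}

Thus the least possible $c_k$ is $\exp(k^{1+o(1)})$. We expect that it is $2^{\Theta(k)}$, but have not been able to prove this. For the estimate \eqref{eq:lund}, we obtain matching bounds.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, if $k\ge1$ and $n-g_k\ge Ck^3$, then
\[(Ck^2)^{-k}\prod_{i=0}^k(n-g_i)\ \le\ f_k\ \le\ 2\prod_{i=0}^k(n-g_i).\]
However large $n-g_k$ is required to be, the factor $2$ cannot be replaced by a number less than $1$, and $(Ck^2)^{-k}$ cannot be replaced by a number greater than $2^{k+1}/(2k+2)!$.
\end{theorem}

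By Stirling's formula, the lower bound is optimal apart from the value of $C$. The examples that show this are complex, and we do not know whether real sets satisfy a better bound.

Beck \cite{Beck} and Do \cite{Do} gave conditions under which $f_k=\Omega_k(n^{k+1})$. The closest work after \cite{Lund} is in two papers on the average size of a flat. Campbell, Geelen and Kroeker \cite{CGK} showed that $n-g_k>0$ suffices for \eqref{eq:lund} when $k=2$, but not when $k=4$. They also proved a form of the upper bound with an explicit factor $2^{O(k^2)}$. Campbell, Kroeker and Lund \cite{CKL} bounded the required size of $n-g_k$ in terms of a problem on red and blue points. For general $k$, neither paper gives an explicit value for this threshold or for the factor in the lower bound.

Our only input from incidence geometry is an inequality of de Borbon and Panov \cite{dBP}. It bounds the average number of points lost when a well distributed set is projected from one of its points. Kroeker and Lund \cite{KL} combined this kind of estimate with the contraction of a dense flat, and obtained sharp bounds on point degrees. Here we need to project $k$ times, with many choices at each step, and without letting the image become degenerate. We record the choices in a tree, and show that the number of distinct flats at its leaves is controlled by the reciprocals of its degrees.

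\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:upper} proves the upper bound of Theorem \ref{th:main}. Section \ref{sec:known} states the inequality of de Borbon and Panov. The lower bound of Theorem \ref{th:main} is proved in Section \ref{sec:lower}, and claim 1 of Theorem \ref{th:purdy} in Section \ref{sec:ratio}. Section \ref{sec:constructions} contains the examples for both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Context and notation}
We work in complex projective space. The span of $X$ is $\overline X$, and the empty flat has dimension $-1$. A \textit{family} is a finite set of flats of positive dimension, and its \textit{cost} is the sum of their dimensions. Let $u_i(P)$ be the least number of points of $P$ missed by a family of cost at most $i$. Thus $u_i=n-g_i$, and $u_0\ge u_1\ge\cdots$.

The numbers $f_i$ and $u_i$ for $i\le k$ depend only on which subsets of $P$ of size at most $k+2$ are independent. They are therefore unchanged by complexification and by a generic projection to $\PP^{k+1}$. In proving the bounds, we may assume that $P\subset\PP^d$ with $d=k+1$.

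\subsection{Projection}
For a flat $F$, let $\pi_F(X)$ be the image of $X\setminus F$ under projection from $F$, taken without multiplicity.

Let $P\subset\PP^d$ be finite, and let $\Lambda$ be an $i$-flat with $1\le i<d$. Choose an $(i-1)$-flat $F\subset\Lambda$ that contains none of the finitely many nonempty flats $\Lambda\cap\overline S$ with $S\subseteq P$. Define
\[P/\Lambda=\pi_F(P\setminus\Lambda)\subset\PP^{d-i},\]
and let $z_\Lambda$ be the point $\pi_F(\Lambda)$. This operation is principal truncation, which is also used to count flats in \cite{CGK,CKL}.

\begin{lemma}\label{lem:trunc}
The map $\pi_F$ is injective on $P\setminus\Lambda$. If $S\subseteq P\setminus\Lambda$ and $\pi_F(S)$ is covered by a family of cost $l$, then $S\cup\Lambda$ is covered by a family of cost at most $l+i$. In particular, $u_l(P/\Lambda)\ge u_{l+i}(P)$.
\end{lemma}
\begin{proof}
If two points had the same image, the line through them would meet $\Lambda$ in a single point, lying in $F$. This contradicts the choice of $F$.

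Take a family of cost $l$ that covers $\pi_F(S)$, and suppose that its members through $z_\Lambda$ have total cost $l'$. Together with $z_\Lambda$ they span a flat of dimension at most $l'$. The preimage of this flat has dimension at most $l'+i$ and contains $\Lambda$.

For any other member $\Gamma$, let $S_\Gamma$ consist of the points of $S$ that map into $\Gamma$. Since $z_\Lambda\notin\Gamma$, the flat $\Lambda\cap\overline{S_\Gamma}$ is contained in $F$, and so it is empty. Hence $\pi_F$ is injective on $\overline{S_\Gamma}$, and $S_\Gamma$ lies in a flat of dimension $\dim\Gamma$.
\end{proof}

\section{Upper bound of Theorem \ref{th:main}}\label{sec:upper}

The next lemma adapts a way of describing flats used in \cite{CGK}.

\begin{lemma}\label{lem:encode}
Let $\mathcal A$ be a family. Let $t_j$ be the number of independent $j$-element sets $I\subseteq P$ such that $|I\cap\Gamma|\le\dim\Gamma$ for all $\Gamma\in\mathcal A$. Then
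\[f_{r-1}\le\sum_{b=0}^r|\mathcal A|^b\,t_{r-b}.\]
\end{lemma}
\begin{proof}
Let $H$ be a spanned $(r-1)$-flat. Let $Z$ be the span of the members of $\mathcal A$ contained in $H$, and put $b=\dim Z+1$. Then $Z$ is spanned by a sequence of $b$ members of $\mathcal A$, with repetition allowed. Choose a set $I\subseteq P$ of $r-b$ points with $\overline{Z\cup I}=H$. This set is independent, and $\overline I\cap Z=\emptyset$. A member of $\mathcal A$ containing more points of $I$ than its dimension would lie in $\overline I$, and hence also in $Z$, which is impossible. The sequence and $I$ together determine $H$.
\end{proof}

Suppose that $u_k\ge k(k+1)$. For each $0\le i\le k$, take a family of cost at most $i$ that misses a set $B_i$ of exactly $u_i$ points. Let $\mathcal A$ be the union of these families, so that $|\mathcal A|\le u_k/2$.

Let $j\le k+1$. A set $I$ counted by $t_j$ has at least $j-i$ points in $B_i$ for each $i<j$. We can therefore list its points by successively choosing distinct elements of $B_{j-1},\dots,B_0$. Hence $t_j\le u_0\cdots u_{j-1}$, and Lemma \ref{lem:encode} gives
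\[f_k\le u_0\cdots u_k\sum_{b\ge0}(|\mathcal A|/u_k)^b\le2u_0\cdots u_k.\]

\section{Known results on spanned lines}\label{sec:known}

For $p\in Q$, the number of lines through $p$ spanned by $Q$ is $|\pi_p(Q)|$. The following inequality is proved in dual form in \cite{dBP}, and has an elementary proof in \cite[Section 3]{KL}. The planar case is due to Langer \cite{Langer}.

\begin{theorem}[de Borbon--Panov]\label{th:dbp}
Let $Q$ be a set of $n$ points in $\PP^d$, where $d\ge2$. Suppose that, for $0\le i<d$, each $i$-flat contains at most $(i+1)n/(d+1)$ points of $Q$. Then
\[\sum_{p\in Q}|\pi_p(Q)|\ge\frac{d-1}{d+1}n^2+n.\]
\end{theorem}

\begin{corollary}\label{cor:dirac}
If no line contains more than $2|Q|/3$ points of $Q$, then at least $|Q|/9$ points $p\in Q$ satisfy $|\pi_p(Q)|\ge|Q|/4$.
\end{corollary}
\begin{proof}
Project generically to a plane. By Theorem \ref{th:dbp}, the average of $|\pi_p(Q)|/|Q|$ is at least $\frac13$. Each term is at most $1$, and $\frac19+\frac89\cdot\frac14=\frac13$.
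\end{proof}

\section{Lower bound of Theorem \ref{th:main}}\label{sec:lower}

\subsection{Flag trees}
A \textit{flag tree} for $P\subset\PP^d$ is a rooted tree in which each vertex $x$ is labelled by a proper flat $\Phi_x$ spanned by $P$. The root has the empty label. The children of $x$ have distinct labels, each of which contains $\Phi_x$ and has dimension $\dim\Phi_x+1$. Note that
\begin{equation}\label{eq:onechild}
\text{a point outside $\Phi_x$ lies in the label of at most one child of $x$.}
\end{equation}
Let $m(x)$ be the number of children of $x$, and call $h(x)=d-1-\dim\Phi_x$ its \textit{height}. Leaves of positive height are allowed. For $1\le h\le d$, let $w_h(T)$ be the maximum, over paths starting at the root of $T$, of
\[\sum_{\substack{x\text{ on the path}\\ 1\le h(x)\le h}}\frac1{m(x)+h(x)}.\]
The \textit{weight} of $T$ is $w(T)=w_d(T)$.

The proof of the next lemma divides each flat among the flags that lead to it, in the spirit of the weighted count in \cite[Section 3]{Lund}.

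\begin{lemma}\label{lem:count}
If $P\subset\PP^d$ has a flag tree $T$ of weight at most $1/(2d)$, then
\[f_{d-1}\ge\prod_{h=1}^d\frac1{2w_h(T)}.\]
\end{lemma}
\begin{proof}
Every vertex of positive height has $m(x)+h(x)\ge2d$. Hence $m(x)\ge h(x)$ and $1/m(x)\le2/(m(x)+h(x))$. Starting at the root, repeatedly move to a uniformly random child. This gives a path $x_d,\dots,x_0$ whose last label is a hyperplane $H$. Let $N_h$ be the number of children of $x_h$ whose labels lie in $H$.

Condition on $x_h$, and fix a point $z\notin\Phi_{x_h}$. Considering the first label to contain $z$, and using \eqref{eq:onechild}, we find that
\[\Pr(z\in H\mid x_h)\le\mathbb E\Big[\sum_{j=1}^h\frac1{m(x_j)}\Bigm| x_h\Big]\le2w_h(T).\]
The label of each child of $x_h$ contains such a point, so $\mathbb E[N_h/m(x_h)]\le2w_h(T)$.

For a fixed $H$, the sum of $\prod_hN_h^{-1}$ over paths ending with label $H$ is at most $1$. Indeed, the summand is the probability of following that path if we always choose uniformly among the children with labels in $H$. Summing over $H$ and applying Jensen's inequality gives
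\[f_{d-1}\ge\mathbb E\prod_{h=1}^d\frac{m(x_h)}{N_h}\ge\prod_{h=1}^d\Big(\mathbb E\frac{N_h}{m(x_h)}\Big)^{-1}\ge\prod_{h=1}^d\frac1{2w_h(T)}.\qedhere\]
\end{proof}

We build trees in two ways.

\begin{lemma}\label{lem:point}
Let $d\ge2$ and $\emptyset\ne X\subseteq P$. If $\pi_p(P)\subset\PP^{d-1}$ has a flag tree of weight at most $W$ for each $p\in X$, then $P$ has one of weight at most $W+1/|X|$.
\end{lemma}
\begin{proof}
In the tree for $\pi_p(P)$, replace each label by its span with $p$. This preserves heights. Join the roots of these trees to a new root.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\Lambda$ be an $i$-flat with $1\le i<d$. Let $T_1$ be a flag tree for $P\cap\Lambda$ in $\Lambda$, and $T_2$ a flag tree for $P/\Lambda$ in $\PP^{d-i}$. Then $P$ has a flag tree $T$ with
\[w_h(T)\le w(T_1)\quad(h\le i),\qquad w_h(T)\le w(T_1)+w_{h-i}(T_2)\quad(h>i).\]
\end{lemma}
\begin{proof}
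Delete the vertices of $T_2$ whose labels contain $z_\Lambda$. By \eqref{eq:onechild}, each remaining vertex loses at most one child.

Each nonempty label is spanned by its parent's label and one point of $P/\Lambda$. Working down from the root, replace these points by their preimages in $P$. Each new label is disjoint from the centre of projection, and projects isomorphically onto the old label. The old label avoids $z_\Lambda$, so the new one is disjoint from $\Lambda$.

At each vertex that had height $0$ in $T_2$, with new label $\Phi$, attach a copy of $T_1$ rooted at that vertex, replacing each label $\Psi$ by $\overline{\Phi\cup\Psi}$. Since $\Phi\cap\Lambda=\emptyset$, the result is a flag tree. Heights and numbers of children in the copies of $T_1$ are unchanged. At every other vertex the height has increased by $i\ge1$, so $m(x)+h(x)$ has not decreased.
\end{proof}

\subsection{Spread sets}
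For $\lambda>0$, call $P\subset\PP^d$ \textit{$\lambda$-spread} if
\[u_l(P)\ge\lambda(d-l-0.9)\qquad\text{for }0\le l<d.\]
We will show that such a set has a flag tree of weight $O(d/\lambda)$. For the induction we use a slightly convex function of $d$. Put
\[A=10e^{\alpha},\qquad\omega(x)=Ae^{-\alpha/\sqrt x},\qquad\theta(x)=x\,\omega(x),\]
where $\alpha\ge20$ is an absolute constant so large that
\begin{equation}\label{eq:alpha}
\omega(d-1)/\omega(d)\le1/(20d)\qquad\text{for }2\le d\le10^4.
\end{equation}
For $x\ge1$, the function $\omega$ is increasing and $10\le\omega(x)\le A$. The function $\theta$ is convex, since $\theta'(x)=Ae^{-y}(1+y/2)$ decreases with $y=\alpha/\sqrt x$.

\begin{theorem}\label{th:tree}
For $d\ge1$, every $\lambda$-spread set $P\subset\PP^d$ has a flag tree of weight at most $\theta(d)/\lambda\le Ad/\lambda$.
\end{theorem}
\begin{proof}
We use induction on $d$. If $d=1$, then $|P|\ge\lambda/10$, and we take the points of $P$ as the children of the root. Let $d\ge2$.

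\medskip\noindent\textbf{Step 1: dense flats.}
For $1\le i<d$, put
\[\rho_i=\frac{\theta(i)}{\theta(d)-\theta(d-i)}.\]
Since $\omega$ is increasing and $\theta$ is convex, $\rho_i$ increases with $i$. Writing $j=d-i$ and $\tau(x)=1-\omega(x)/\omega(d)$, we have
\begin{equation}\label{eq:rho}
\rho_i=\frac{i(1-\tau(i))}{i+j\tau(j)}\le\frac{\omega(i)}{\omega(d)}\le1.
\end{equation}

Suppose that some $i$-flat contains at least $\rho_i\lambda(i-0.9)$ points of $P$. Among its subflats of positive dimension, choose $\Lambda$ to maximize $\lambda'=|P\cap\Lambda|/(\dim\Lambda-0.9)$, and put $i'=\dim\Lambda$. Then $\lambda'\ge\rho_i\lambda\ge\rho_{i'}\lambda$. A family of cost $l$ in $\Lambda$ covers at most $\lambda'l$ points, so $P\cap\Lambda$ is $\lambda'$-spread in $\Lambda$. By Lemma \ref{lem:trunc}, $P/\Lambda$ is $\lambda$-spread. Induction and Lemma \ref{lem:glue} give a tree of weight at most
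\[\frac{\theta(i')}{\rho_{i'}\lambda}+\frac{\theta(d-i')}\lambda=\frac{\theta(d)}\lambda.\]
We may therefore assume that every $i$-flat $\Gamma$ with $1\le i<d$ satisfies
\begin{equation}\label{eq:light}
|P\cap\Gamma|\le\rho_i\lambda(i-0.9).
\end{equation}
From now on we use only \eqref{eq:light} and the bound $n\ge\lambda(d-0.9)$. Increasing $\lambda$ preserves \eqref{eq:light} and strengthens the conclusion, so we assume that $n=\lambda(d-0.9)$.

\medskip\noindent\textbf{Step 2: small dimensions.}
Suppose that $d\le10^4$. By \eqref{eq:alpha}--\eqref{eq:light}, each proper flat contains at most $n/(20d)$ points. Corollary \ref{cor:dirac} gives at least $n/9$ points $p$ with $|\pi_p(P)|\ge n/4$. A family of cost at most $d-2$ in $\PP^{d-1}$ has fewer than $d$ members, each the image of a proper flat through $p$. It therefore misses at least $n/4-n/20=n/5$ points of $\pi_p(P)$. Thus $\pi_p(P)$ is $(\lambda/5)$-spread. Induction and Lemma \ref{lem:point} give a tree of weight at most
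\[5\theta(d-1)/\lambda+9/n\le6\theta(d-1)/\lambda\le\theta(d)/\lambda.\]
For the rest of the proof, $d>10^4$.

\medskip\noindent\textbf{Step 3: flats of codimension at least two.}
We claim that every $i$-flat $\Gamma$ with $1\le i\le d-2$ satisfies
\begin{equation}\label{eq:lighter}
|P\cap\Gamma|\le\lambda\max(0.4,\ i-2.1).
\end{equation}
For $1\le x\le d/2$, we have $1-\tau(x)\le e^{-5/\sqrt x}$, and hence $\tau(x)\ge5/(5+\sqrt x)$. If $i\le2$, then $\rho_i(i-0.9)\le1.1e^{-5/\sqrt2}<0.4$. If $3\le i\le d/2$, then
\[(1-\rho_i)(i-0.9)\ge\frac{5(i-0.9)}{5+\sqrt i}\ge1.2.\]
If $d/2<i\le d-2$, then $j\tau(j)\ge5j/(5+\sqrt j)\ge1.5$, and \eqref{eq:rho} gives
\[(1-\rho_i)(i-0.9)\ge\frac{1.5(i-0.9)}{i+1.5}\ge1.2.\]
In each case \eqref{eq:lighter} follows from \eqref{eq:light}.

\medskip\noindent\textbf{Step 4: projection from a point.}
The \textit{loss} of $p\in P$ is $n-|\pi_p(P)|$. Call $p$ \textit{bad} if it lies in a hyperplane $\Gamma$ such that $|\pi_p(P\setminus\Gamma)|<0.1\lambda$. Let $1.9\le\kappa\le2.1$, and suppose that $p$ is not bad and has loss at most $\kappa\lambda$. We claim that $\pi_p(P)\subset\PP^{d-1}$ is $\lambda_\kappa$-spread, where
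\[\lambda_\kappa=\lambda\,\frac{d-0.9-\kappa}{d-1.9}\in[\lambda/2,\lambda].\]

The condition for $l=0$ holds by the choice of $\lambda_\kappa$. By \eqref{eq:lighter}, an $r$-flat with $1\le r\le d-3$ contains at most $\lambda\max(0.4,r-1.1)$ points of $\pi_p(P)$. Since $0.4\lambda\le\lambda_\kappa$, the condition for $l=1$ follows.

Now consider a family of cost at most $l$, where $2\le l\le d-2$. If it consists of a single $(d-2)$-flat, then $l=d-2$, and it misses at least $0.1\lambda$ points because $p$ is not bad. Otherwise it covers at most $\lambda(l-1.1)$ points. This is immediate if some member has dimension at least $2$, and follows from $0.4l\le l-1.1$ if all members are lines. The number of points missed is then at least
\[\lambda(d-0.9-\kappa)-\lambda(l-1.1)\ge\lambda(d-1-l-0.9).\]
This proves the claim.

By induction, $\pi_p(P)$ has a flag tree of weight at most $\theta(d-1)/\lambda_\kappa$. This equals $R_\kappa\theta(d)/\lambda$, where
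\[R_\kappa=\Big(1+\frac{(\kappa-2)d+1.9}{d(d-0.9-\kappa)}\Big)\frac{\omega(d-1)}{\omega(d)}.\]
By Lemma \ref{lem:point}, it remains to find a value of $\kappa$ and a set $X$ of such points $p$ with
\begin{equation}\label{eq:goal}
1/|X|\le(1-R_\kappa)\,\theta(d)/\lambda.
\end{equation}

\medskip\noindent\textbf{Step 5: choosing the points.}
Applying \eqref{eq:light} to a line that meets $P$ shows that $\lambda\ge10$, and so $n\ge d+1$. Also $(i-0.9)/(d-0.9)\le(i+1)/(d+1)$ for $i<d$. Theorem \ref{th:dbp} therefore applies, and the average loss is at most $2n/(d+1)\le2\lambda$.

Put $\kappa=2+d^{-1/2}\le2.01$, and let $X_0$ be the set of points of loss at most $\kappa\lambda$. Markov's inequality gives $|X_0|\ge\lambda\sqrt d/4$. Moreover,
\[R_\kappa\le(1+2d^{-3/2})\exp(-10d^{-3/2})\le1-d^{-3/2}.\]
Since $\theta(d)\ge10d$, the set $X_0$ satisfies \eqref{eq:goal}. We are done unless it contains a bad point. In that case, we will find a different set of points with smaller loss.

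Let $p\in X_0$ be bad, with hyperplane $\Gamma$. Put $Q=P\cap\Gamma$, $B=P\setminus\Gamma$ and $t=|\pi_p(B)|<0.1\lambda$. By \eqref{eq:light}, $|B|\ge\lambda$. The loss of $p$ is at least $|B|-t$, so $|B|\le2.11\lambda$. No line contains more than $0.4\lambda$ points, so Corollary \ref{cor:dirac} gives a set $X\subseteq B$ of at least $\lambda/9$ points $b$ with $|\pi_b(B)|\ge\lambda/4$.

Fix $b\in X$, take $\Gamma$ as the target of $\pi_b$, and put $Y=\pi_b(B)$. The set $B$ lies on $t$ lines through $p$, and $\pi_b$ fixes $p$, so $|\pi_p(Y)|\le t$. Since $P\subseteq(Q\setminus Y)\cup Y\cup B$, it follows that $|\pi_p(P)|\le|Q\setminus Y|+2t$. Hence
\[|\pi_b(P)|=|Q\setminus Y|+|Y|\ge|\pi_p(P)|-2t+\lambda/4\ge|\pi_p(P)|+0.05\lambda,\]
and $b$ has loss at most $1.96\lambda$.

Furthermore, $b$ is not bad. A hyperplane through $b$ meets $\Gamma$ in a $(d-2)$-flat, so by \eqref{eq:lighter} it contains at most $(d-4.1)\lambda$ points of $Q$. As $|Q|\ge(d-3.01)\lambda$, it misses more than $\lambda$ points of $Q$, and $\pi_b$ is injective on $Q$.

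Finally, $R_{1.96}\le1-0.03/d$ and $0.03\,\omega(d)\ge9$. Thus $X$ satisfies \eqref{eq:goal} with $\kappa=1.96$.
\end{proof}

\subsection{Arbitrary sets}\label{sec:arbitrary}
Let $P\subset\PP^d$ with $d=k+1$, and suppose that $u_k\ge2Ad^3$. Put $P^{(1)}=P$. Given $P^{(c)}$, choose a flat $\Lambda_c$ of dimension $j_c\ge1$ in its ambient space that maximizes
\[\lambda_c=|P^{(c)}\cap\Lambda_c|/j_c.\]
If $\Lambda_c$ is the whole space, stop and put $s=c$. Otherwise put $P^{(c+1)}=P^{(c)}/\Lambda_c$.

Let $J_c=j_1+\dots+j_c$, so that $J_0=0$ and $J_s=d$. Let $P_c$ consist of the points of $P$ whose images form $P^{(c)}\cap\Lambda_c$. By Lemma \ref{lem:trunc}, the sets $P_c$ partition $P$, we have $|P_c|=\lambda_cj_c$, and
\begin{equation}\label{eq:cover}
P_1\cup\dots\cup P_c\text{ is covered by a family of cost at most }J_c.
\end{equation}
The same lemma shows that, for $c<s$, a family of cost at most $j_c+j_{c+1}$ covers at least $\lambda_cj_c+\lambda_{c+1}j_{c+1}$ points of $P^{(c)}$. By the maximality of $\lambda_c$, this forces $\lambda_{c+1}\le\lambda_c$.

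Define $\mu_1\ge\dots\ge\mu_d$ by setting $\mu_h=\lambda_c$ for $J_{c-1}<h\le J_c$. For such $h$, \eqref{eq:cover} gives
\begin{equation}\label{eq:mu}
u_{h-1}\le|P_c|+\dots+|P_s|\le d\mu_h.
\end{equation}

By maximality again, $P^{(c)}\cap\Lambda_c$ is $\lambda_c$-spread in $\Lambda_c$. Theorem \ref{th:tree} gives it a flag tree of weight at most $Aj_c/\lambda_c$. Combine these trees by Lemma \ref{lem:glue}, starting from the last. We obtain a flag tree $T$ for $P$ with
\[w_h(T)\le\sum_{c'\le c}\frac{Aj_{c'}}{\lambda_{c'}}\le\frac{Ad}{\mu_h}\qquad(J_{c-1}<h\le J_c).\]
In particular, $w(T)\le Ad^2/u_k\le1/(2d)$. Lemma \ref{lem:count} and \eqref{eq:mu} now give
\begin{equation}\label{eq:lower}
f_k\ge\frac{\mu_1\cdots\mu_d}{(2Ad)^d}\ge\frac{u_0\cdots u_k}{(2Ad^2)^d}.
\end{equation}
Since $d=k+1$, this is the lower bound of Theorem \ref{th:main}, for a sufficiently large absolute constant $C$.

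\section{Claim 1 of Theorem \ref{th:purdy}}\label{sec:ratio}

We keep the hypothesis and notation of Section \ref{sec:arbitrary}, and bound $f_{k-1}$ in terms of the $\mu_h$. Apply Lemma \ref{lem:encode} to the union $\mathcal A$ of the families in \eqref{eq:cover}. By \eqref{eq:mu}, $|\mathcal A|\le d^2\le\mu_d/2$.

Let $I$ be counted by $t_j$, where $j\le k$, and put $a_c=|I\cap P_c|$. Then $a_1+\dots+a_c\le J_c$ for every $c$. List the points of $I$ in increasing order of $c$. The $h$th point lies in a part $P_c$ with $J_c\ge h$, and therefore with $\lambda_c\le\mu_h$. Thus $\prod_c\lambda_c^{a_c}\le\mu_1\cdots\mu_j$. Summing over the possible sequences $(a_c)$ gives
\[t_j\le\sum_{(a_c)}\prod_c\frac{(\lambda_cj_c)^{a_c}}{a_c!}\le\mu_1\cdots\mu_j\prod_ce^{j_c}=e^d\mu_1\cdots\mu_j.\]
By Lemma \ref{lem:encode}, $f_{k-1}\le2e^d\mu_1\cdots\mu_k$. Together with \eqref{eq:lower} and \eqref{eq:mu}, this gives
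\[\frac{f_k}{f_{k-1}}\ge\frac{\mu_d}{2(2eAd)^d}\ge\frac{u_k}{2d(2eAd)^d}\ge\frac{u_k}{(Ck)^k}\]
for a sufficiently large absolute constant $C$.

\section{Constructions}\label{sec:constructions}

The projective examples below can be moved into affine space by choosing a hyperplane at infinity that misses them.

\subsection{Sharpness of Theorem \ref{th:main}}

For the upper bound, take $k+1$ lines that span $\mathbb R^{2k+1}$, and put $n_0,\dots,n_k$ points on them. A family of cost at most $k$ contains at most $k$ of the lines, so $u_k\ge n_k-k$. Also $u_i\le n_i+\dots+n_k$ and $f_k\ge n_0\cdots n_k$. When $n_k$ and all the ratios $n_i/n_{i+1}$ tend to infinity, we get $f_k\ge(1-o(1))u_0\cdots u_k$.

For the lower bound we use Dowling geometries \cite{Dowling}, which also serve as examples in \cite{CGK,KL}. Let $D\subset\PP^d$ consist of the coordinate points $e_0,\dots,e_d$ and the points $e_i-\zeta e_j$ with $i<j$ and $\zeta^q=1$. The flats spanned by $D$ are exactly those defined by linear equations with pairwise disjoint supports whose nonzero coefficients are $q$th roots of unity. A flat determines its equations up to order and multiplication by such roots. Hence
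\begin{equation}\label{eq:dowling}
f_{d-1}(D)=\frac{(q+1)^{d+1}-1}q,\qquad f_{d-2}(D)=\frac{(2q+1)^{d+1}-2(q+1)^{d+1}+1}{2q^2}.
\end{equation}

Suppose that the supports have sizes $r_1+1,\dots,r_s+1$, and that $r_0$ coordinates are unused. The flat then has dimension $i=r_0+\dots+r_s-1$, and the number of its points is
\[q\binom{r_0}2+r_0+\sum_{j=1}^s\binom{r_j+1}2\ \le\ \phi(i):=q\binom{i+1}2+i+1.\]
Equality holds for coordinate flats. For $i,j\ge1$ we have $\phi(i+j)-\phi(i)-\phi(j)=qij-1\ge0$. Therefore $g_i(D)=\phi(i)$ for $1\le i\le d$.

Take $d=k+1$ and let $q\to\infty$. Then $f_k\sim q^d$ and $u_i\sim q(d-i)(d+i+1)/2$ for $0\le i\le k$. Consequently
\[\frac{f_k}{u_0\cdots u_k}\longrightarrow\frac{2^d}{(2d)!},\]
which completes the proof of Theorem \ref{th:main}.

\subsection{Claim 2 of Theorem \ref{th:purdy}}

As in \cite{Lund}, we turn one example into arbitrarily large ones by adding a long line.

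\begin{lemma}\label{lem:line}
If $f_{k-1}(S)<f_{k-2}(S)$, then there are arbitrarily large sets $P$, over the same field as $S$, with $f_k(P)<f_{k-1}(P)$ and $u_k(P)\ge u_{k-1}(S)$.
\end{lemma}
\begin{proof}
Add to $S$ a large number $m$ of points on a projective line $L$ disjoint from $\overline S$. Then $f_j(P)=f_j(S)+mf_{j-1}(S)+f_{j-2}(S)$, which gives the first inequality.

Consider a family of cost at most $k$. If no member contains $L$, then it misses at least $m-k$ points. If a member $\Gamma$ contains $L$, then $\dim(\Gamma\cap\overline S)\le\dim\Gamma-2$. We can then delete $\Gamma$, or replace it by a flat of smaller positive dimension, without uncovering a point of $S$. Hence the family misses at least $u_{k-1}(S)$ points.
\end{proof}

\noindent\textbf{Complex construction.}
Take $D$ with $d=k\ge4$ and $q=2^{k-1}-1$. By Bernoulli's inequality,
\[\Big(\frac{2q+1}{q+1}\Big)^{k+1}=2^{k+1}(1-2^{-k})^{k+1}\ge2^k=2q+2.\]
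Thus \eqref{eq:dowling} gives $f_{k-1}(D)<f_{k-2}(D)$. Also $u_{k-1}(D)=\phi(k)-\phi(k-1)=kq+1$. Now apply Lemma \ref{lem:line}.

\medskip\noindent\textbf{Real construction.}
We use parallel copies of a planar set with few directions. Such configurations were used for a different problem in \cite{CKL}. Put
\[N=k-1\ge3,\qquad t=2^{N-1}+1,\qquad q=2t-1=2^N+1.\]
Let $Q\subset\mathbb R^2$ be the vertex set of a regular $q$-gon. Its chords have $q$ directions. Since $q$ is odd, exactly $t$ lines in each of these directions meet $Q$, and all but one of them are chords. Let
\[S=Q\times\{e_1,\dots,e_N\}\subset\mathbb R^2\times\mathbb R^N.\]

An $N$-flat spanned by $S$ contains a chord of one of the $N$ polygons. Exactly $N$ such flats contain a translate of $\mathbb R^2\times\{0\}$. Any other one has an $(N-1)$-dimensional image in $\mathbb R^N$, and so it meets every polygon. It is therefore the span of $N$ parallel lines in a chord direction, one meeting each polygon. Hence
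\[f_N(S)\le qt^N+N.\]

Choosing one point from each polygon gives $q^N$ spanned $(N-1)$-flats. We obtain further ones by omitting a polygon, choosing a chord direction, and taking a line in that direction through each remaining polygon, with at least one of these lines a chord. All these flats are distinct, so
\[f_{N-1}(S)\ge q^N+Nq(t^{N-1}-1).\]
Bernoulli's inequality gives $q^N\ge2^Nt^N-N(t-1)t^{N-1}$. Therefore $f_{N-1}(S)\ge(2^N+N)t^N-Nq$, and
\[f_{N-1}(S)-f_N(S)\ge(N-1)t^N-2Nt>0.\]

It remains to bound $u_N(S)$. An $i$-flat that contains three points of one polygon contains every polygon that it meets, and it meets at most $i-1$ of them. Any other $i$-flat with $i\ge1$ contains at most $2(i+1)\le4i$ points. A family of cost at most $N$ thus covers at most $\max((N-1)q,4N)=(N-1)q$ points. Hence $u_N(S)\ge q=2^{k-1}+1$, and Lemma \ref{lem:line} completes the proof of Theorem \ref{th:purdy}.

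\end{document}
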